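\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}{\Large Observing solar dark photons at the giant resonance of xenon}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
A light vector boson that mixes kinetically with the photon (the dark photon) would be emitted by the Sun, mostly in its longitudinal polarization. Below about 10 eV its mixing $\kappa$ and St\"uckelberg mass $m_V$ are constrained through their product. The best existing limits are $\kappa\times m_V\lesssim1.4\times10^{-12}$ eV from XENON1T and $9\times10^{-13}$ eV from red dwarfs. We point out that the $4d$ giant resonance of xenon turns the solar continuum into a peak near 95 eV, inside the window of the recent S2-only search of XENONnT. We show that this peak gives at least as many events in every bin as a 100 eV line of known strength, whatever the selection efficiency. Recasting the published 90\% C.L. limit on that line, we obtain $\kappa\times m_V<5.4\times10^{-13}$ eV. This is the strongest constraint we know of for $4\times10^{-5}~{\rm eV}\lesssim m_V\lesssim10$ eV, and it restricts the dark luminosity of the Sun to less than $0.002\,L_\odot$.
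\end{quotation}

\section{Introduction}

Kinetic mixing is one of the few renormalizable couplings between the Standard Model and a hidden sector~\cite{Holdom}. The resulting dark photon is sought with different methods at different masses (see Ref.~\cite{Review} for a review). The lightest dark photons are probed by cavity experiments and by the microwave background. Above a few times $10^{-5}$ eV the most useful sources are stars, where plasma oscillations convert resonantly into longitudinal dark photons~\cite{APP1,RR}.

An, Pospelov and Pradler showed that dark matter detectors can absorb this flux, and derived $\kappa m_V<3\times10^{-12}$ eV from XENON10~\cite{APP2}. A global fit to solar data then gave $1.8\times10^{-12}$ eV, which corresponds to a dark luminosity of $0.02\,L_\odot$~\cite{Vinyoles}. The S2-only data of XENON1T lowered this to $0.013\,L_\odot$, or about $1.4\times10^{-12}$ eV~\cite{APPR}; see Ref.~\cite{X1Tse} for a few-electron search in the same detector. Most recently, Vogl and Xu obtained $9\times10^{-13}$ eV from the mass--radius relation of red dwarfs~\cite{VX}. The compilation of November 2026 in Ref.~\cite{Frerick} lists this as the leading bound below 10 eV.

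Here we improve on these limits with the 7.83 tonne-year S2-only search of XENONnT~\cite{XnT}. The XENON1T S2-only window began near 200 eV, above the giant resonance of xenon. The new window begins at 40 eV and contains it. The collaboration did not consider solar dark photons, but it did set a limit on an absorption line at 100 eV, and we transfer that limit to the solar signal by a bin-by-bin inequality. The result is
\begin{equation}\label{main}
\kappa\times m_V<5.4\times10^{-13}~{\rm eV}.
\end{equation}
The signal scales as $(\kappa m_V)^4$, so this is a rate eight times smaller than red dwarfs allow, and about a thousand times smaller than XENON10 allows.

The emission and absorption rates that we use are those of Refs.~\cite{APP1,RR,APP2}. Line searches have been recast before for nonrelativistic dark photons bound to the Sun~\cite{Basin}, and the XENONnT data have been applied to thermal solar neutrinos and to chameleons~\cite{Others}. What is new here is the comparison of the solar signal with the line, and the limit that follows. Our analysis is analytic and uses the published XENONnT numbers, not the collaboration's likelihood.

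\section{The dark photon model}

To first order in $\kappa$, and in the basis of vacuum mass eigenstates, the Lagrangian is
\begin{equation}
{\cal L}=-\frac14F_{\mu\nu}^2-\frac14V_{\mu\nu}^2+\frac12m_V^2V_\mu V^\mu+eJ^\mu_{\rm em}(A_\mu-\kappa V_\mu).
\end{equation}
In the St\"uckelberg case there are no other light fields. The Higgsed case is discussed in Sec.~\ref{sec:higgs}.

One rate controls both production and detection. A longitudinal wave of amplitude $a$, energy $\omega$ and momentum $k$ has polarization $(k,\omega\hat k)/m_V$. Its electric field has amplitude $(\omega^2-k^2)a/m_V=m_Va$, and its energy density is $\omega^2a^2/2$. Charges feel $\kappa$ times this field, screened by the relative permittivity $\varepsilon_r$ of the medium. The power dissipated per volume is therefore $(\omega/2)\,{\rm Im}\,\varepsilon_r\,|\kappa m_Va/\varepsilon_r|^2$. Dividing by the energy density gives the absorption rate~\cite{APP2}
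\begin{equation}\label{GL}
\Gamma_L=\frac{\kappa^2m_V^2}{\omega}\,\frac{{\rm Im}\,\varepsilon_r}{|\varepsilon_r|^2},
\end{equation}
for any $m_V\le\omega$. We leave out the transverse modes, which can only add to the signal.

\section{St\"uckelberg case}

Throughout we write
\begin{equation}
\eta=\frac{\kappa m_V}{10^{-12}~{\rm eV}},\qquad\omega_0=100~{\rm eV},\qquad\delta=\omega-\omega_0 .
\end{equation}

\subsection{Solar flux}

By detailed balance, a plasma at temperature $T$ fills each mode at the rate $\Gamma_L/(e^{\omega/T}-1)$. The number of modes per volume and energy is $\omega k/2\pi^2$. In the layers of interest the plasmon width is a few eV, much less than the plasma frequency $\omega_p$. We can therefore replace ${\rm Im}\,\varepsilon_r/|\varepsilon_r|^2$ by $\pi\delta_D(1-\omega_p^2/\omega^2)$, with $\delta_D$ the Dirac function. Integrating over the Sun gives the flux at a distance $d=1$ AU,
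\begin{equation}\label{flux}
\frac1v\frac{d\Phi_L}{d\omega}=\frac{\kappa^2m_V^2}{2\pi}\,\frac{r^2H}{d^2}\,\Theta,\qquad
\Theta=\frac{\omega}{e^{\omega/T}-1},\qquad H=\left|\frac{d\ln n_e}{dr}\right|^{-1}.
\end{equation}
Here $v=k/\omega$, and the right side is evaluated at the radius where $\omega_p(r)=\omega$. At the couplings of Eq.~(\ref{main}), the probability of reabsorption in the Sun or the Earth is below $10^{-10}$.

Energies near 100 eV come from $r\simeq0.29\,R_\odot$. Table~\ref{tab:sun} shows this region in the solar model of Ref.~\cite{TC}. We use $\omega_p=28.82~{\rm eV}\,(Y_e\rho/{\rm g\,cm^{-3}})^{1/2}$, with $Y_e=0.85$ electrons per nucleon. Between successive rows, $-R_\odot\,d\ln\rho/dr$ equals 10.1, 10.6, 11.1 and 11.5. We take the smallest of these scale heights, $H=R_\odot/11.5$, everywhere.

As a check, the later fit $n_e=245\,N_A\,e^{-10.54\,r/R_\odot}\,{\rm cm^{-3}}$~\cite{BP} places $\omega_p=100$ eV at $0.286\,R_\odot$, compared with $0.287\,R_\odot$ from the table. Its larger scale height would increase the flux.

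\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$r/R_\odot$ & $\rho$ [g/cm$^3$] & $T$ & $\omega=\omega_p$ & $\Theta$ & $Y$ & $45\,e^{-\delta/b}$\\
\hline
0.202 & 34.28 & 801 & 155.6 & 726 & 12.2 & 11.2\\
0.246 & 21.96 & 692 & 124.5 & 632 & 24.7 & 24.4\\
0.281 & 15.16 & 622 & 103.4 & 571 & 42.2 & 41.3\\
0.317 & 10.16 & 557 & 84.7 & 516 & 72.2 & 66.0\\
0.370 & 5.566 & 477 & 62.7 & 446 & 155 & 114\\
\hline
\end{tabular}
\caption{The emitting layers of the Sun. The last five columns are in eV, with $Y=(r/R_\odot)^2(\omega_0/\omega)^2\,\Theta$ and $b=40$ eV.}\label{tab:sun}
\end{table}

The table gives $Y\ge45~{\rm eV}\,e^{-\delta/b}$ with $b=40$ eV. This also holds between the rows when $\ln\rho$ and $\ln T$ are interpolated linearly in $r$. Next, $R_\odot^3/(2\pi d^2\times11.5)=1.055\times10^9~{\rm eV^{-1}}$ and $1~{\rm eV^3}=3.90\times10^{24}~{\rm cm^{-2}s^{-1}}$. Hence, for $63~{\rm eV}<\omega<155$ eV,
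\begin{equation}\label{fluxbound}
\frac{\kappa^2m_V^2}{\omega^2}\,\frac1v\frac{d\Phi_L}{d\omega}\ \ge\ 1.85\times10^{-17}\,\eta^4e^{-\delta/b}~{\rm cm^{-2}s^{-1}eV^{-1}}.
\end{equation}

\subsection{Direct detection of solar dark photons}

In the detector ${\rm Im}\,\varepsilon_r=n_A\sigma_\gamma/\omega$, where $n_A$ is the atomic density and $\sigma_\gamma$ is the photoabsorption cross section. The absorption probability per length is $\Gamma_L/v$, so the rate per atom is
\begin{equation}\label{rate}
\frac{dR}{d\omega}=\frac{\sigma_\gamma(\omega)}{|\varepsilon_r|^2}\,\frac{\kappa^2m_V^2}{\omega^2}\,\frac1v\frac{d\Phi_L}{d\omega}.
\end{equation}
The velocity cancels against Eq.~(\ref{flux}). The rate in our energy range thus depends only on $\kappa m_V$ for all $m_V\lesssim50$ eV.

The measured cross section has a broad maximum near 100 eV, the $4d$ giant resonance. Its height is $\sigma_0\equiv\sigma_\gamma(\omega_0)\simeq25$ Mb and its full width at half maximum is about 40 eV. It is an inner-shell feature and persists in condensed xenon~\cite{Xe}. We represent it by a deliberately narrower Gaussian, of full width 35 eV,
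\begin{equation}\label{gauss}
\sigma_\gamma(\omega)=\sigma_0\,e^{-\delta^2/2s^2},\qquad s=15~{\rm eV}.
\end{equation}
This profile carries an oscillator strength of 8.6, less than the ten electrons of the shell. It is a parametrization rather than a fit, and we test its effect in Sec.~\ref{sec:checks}.

Screening is a small correction. For $n_A=1.3\times10^{22}~{\rm cm^{-3}}$ the peak has ${\rm Im}\,\varepsilon_r\simeq0.065$. By the Kramers--Kronig relation, a Gaussian peak shifts ${\rm Re}\,\varepsilon_r$ by at most 0.61 times its height, or 0.04. The valence electrons lower ${\rm Re}\,\varepsilon_r$, and the deeper shells raise it by less than 0.005. We therefore use $|\varepsilon_r|^2\le1.045^2+0.065^2<1.1$.

Combining these inputs, we find
\begin{equation}\label{spec}
\frac{dR}{d\omega}\ \ge\ \sigma_0F_0\,\eta^4\exp\left(-\frac{\delta^2}{2s^2}-\frac\delta b\right),\qquad F_0=1.68\times10^{-17}~{\rm cm^{-2}s^{-1}eV^{-1}}.
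\end{equation}
The exponential is a Gaussian of standard deviation $s$, with center and area
\begin{equation}
\omega_c=\omega_0-\frac{s^2}{b}=94.4~{\rm eV},\qquad A=\sqrt{2\pi}\,s\,e^{s^2/2b^2}=40.3~{\rm eV}.
\end{equation}
The solar continuum therefore appears in xenon as a peak.

\subsection{Constraint from XENONnT}

XENONnT excludes dark photon dark matter of mass $\omega_0$ for $\kappa>\kappa_0=2.2\times10^{-17}$ at 90\% C.L.~\cite{XnT}. With the standard local density $\rho_{\rm DM}=0.3~{\rm GeV/cm^3}$, the excluded line has a rate per atom of $\sigma_0F_{\rm line}$, where\footnote{This is the standard absorption rate~\cite{PRV}, without screening. The limit $g_{ae}=3.9\times10^{-14}$ quoted at the same mass agrees with this convention, since $3g_{ae}^2\omega_0^2/(16\pi\alpha m_e^2)=(2.2\times10^{-17})^2$.}
\begin{equation}\label{line}
F_{\rm line}=\kappa_0^2\,\frac{\rho_{\rm DM}\,c}{\omega_0}=4.35\times10^{-17}~{\rm cm^{-2}s^{-1}}.
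\end{equation}
We use this only as a limit on an event rate. The dark photon of Eq.~(\ref{main}) need not be the dark matter.

To compare the two signals we need only the first steps of the XENONnT response model~\cite{Response}:
\begin{enumerate}
\item A deposit $\omega$ fluctuates to a value $y$ with mean $\omega$ and variance $w^2=fW\omega$, where $W=13.7$ eV and $f=0.059$. The number of quanta $N$ is $y/W$, which we round to the nearest integer. We set $w$ to its value at $\omega_0$, $w=9.0$ eV, and check this below.
\item Each quantum independently becomes an extracted electron with a probability $p$. This probability may depend on position and run. Recombination is small at these energies, so we neglect its variation across the peak. The detector records about 17 photoelectrons per liberated electron and about 30 per extracted electron~\cite{Gains}, so $p\le0.6$.
\item The pulse size and shape, and hence the selections, depend on $\omega$ only through the number of extracted electrons.
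\end{enumerate}

A binomial draw with probability $p\le0.6$ is equivalent to a draw with probability 0.6 followed by one with probability $p/0.6$. Let $\nu$ be the result of the first draw. Both signals are uniform over the detector. For either of them, the expected count in any bin $i$ is then
\begin{equation}\label{kernel}
\mu_i=\sum_\nu K_{i\nu}R_\nu,\qquad K_{i\nu}\ge0,
\end{equation}
where $R_\nu$ is the rate of events with a given $\nu$. The matrix $K$ contains the exposure, the thresholds and all efficiencies, and it is the same for both signals. An inequality between the two sets of $R_\nu$ therefore holds in every bin, and we never need to know $K$.

For the line, $y/W$ is normal with mean 7.299 and standard deviation 0.656. For the normalized solar peak it is normal with mean $\omega_c/W=6.889$ and standard deviation $\sqrt{s^2+w^2}/W=1.277$. Integrating from $N-\frac12$ to $N+\frac12$ gives the probabilities $P_N$ in Table~\ref{tab:resp}. For the Sun the table keeps only $6\le N\le10$. These values of $N$ receive less than 0.3\% of their weight from outside the range of Eq.~(\ref{fluxbound}). The distributions of $\nu$ follow from
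\begin{equation}
Q_\nu=\sum_NP_N\binom N\nu(0.6)^\nu(0.4)^{N-\nu}.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\hline
$N$ & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$P_N^{\rm line}$ & 0.0030 & 0.1086 & 0.5086 & 0.3462 & 0.0332 & 0.0004\\
$P_N^\odot$ & omitted & 0.2421 & 0.3036 & 0.2125 & 0.0831 & 0.0181\\
\hline
\end{tabular}

\bigskip
\begin{tabular}{lccccccccc}
\hline
$\nu$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
$10^3Q_\nu^{\rm line}$ & 1.54 & 15.8 & 70.1 & 175 & 268 & 258 & 152 & 50.7 & 7.87\\
$10^3Q_\nu^\odot$ & 1.65 & 16.1 & 67.7 & 159 & 229 & 208 & 121 & 44.8 & 10.8\\
ratio & 1.07 & 1.02 & 0.97 & 0.91 & 0.85 & 0.81 & 0.79 & 0.88 & 1.37\\
\hline
\end{tabular}
\caption{Distributions of $N$ and $\nu$ for the 100 eV line and for the solar peak.}\label{tab:resp}
\end{table}

Values $\nu\ge9$ arise only from $N\ge9$, where the broader solar distribution has $P_N^\odot>P_N^{\rm line}$. Thus $Q_\nu^\odot\ge0.79\,Q_\nu^{\rm line}$ for all $\nu$. Restoring the energy dependence of $w$ gives the solar distribution of $y$ a skewness $3fWs^2/(s^2+w^2)^{3/2}\simeq0.1$. The corresponding Edgeworth correction lowers the smallest ratio by 1\%. We cover this by rounding $0.79A=31.8$ eV down, and obtain in every bin
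\begin{equation}\label{dom}
\mu_i^\odot\ \ge\ \eta^4\,\frac{F_0\,\Delta}{F_{\rm line}}\ \mu_i^{\rm line},\qquad\Delta=31~{\rm eV}.
\end{equation}
The height $\sigma_0$ of the resonance has cancelled.

If $\eta^4F_0\Delta\ge F_{\rm line}$, the solar signal has the same distribution as the excluded line plus an independent Poisson sample of extra events. We make the usual assumption of a recast, that the test is one-sided: extra events do not turn an allowed signal into an excluded one. The probability of data that exclude the line is then no larger under the solar hypothesis than under the line hypothesis, where it is at most 10\%. Such data were observed. We conclude that $\eta^4<4.35/(1.68\times31)=0.084$, or
\begin{equation}
\kappa\times m_V<5.4\times10^{-13}~{\rm eV}\qquad(90\%~{\rm C.L.}).
\end{equation}
Scaling from Ref.~\cite{Vinyoles}, the longitudinal dark luminosity is below $0.002\,L_\odot$, so the use of a standard solar model is self-consistent. The bound holds for $m_V\lesssim50$ eV. It is stronger than the red dwarf bound in the whole region where the latter has been leading, roughly $4\times10^{-5}~{\rm eV}\lesssim m_V\lesssim10$ eV~\cite{Frerick}.

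\subsection{Uncertainties and cross-checks}\label{sec:checks}

\paragraph{Detector response.}
A slightly weaker limit follows without Table~\ref{tab:resp}, by comparing the two signals directly in $y$. We convolve Eq.~(\ref{spec}) with the fluctuation of step 1 and divide by the distribution of the line. The result is $\eta^4F_0/F_{\rm line}$ times
\begin{equation}\label{closed}
\int d\delta\,e^{-\delta^2/2\tilde s^2+t\delta}=\sqrt{2\pi}\,\tilde s\,e^{t^2\tilde s^2/2}\ \ge\ \sqrt{2\pi}\,\tilde s,
\end{equation}
where $\tilde s^{-2}=s^{-2}+w^{-2}$ and $t=(y-\omega_0)/w^2-1/b$. The integral is convex in $t$ and $\tilde s=7.7$ eV, so restricting it to 63--155 eV has a negligible effect on its minimum. Equation~(\ref{dom}) then holds with $\Delta=19.3$ eV, for any rounding rule and any extraction efficiency. This gives $\kappa m_V<6.1\times10^{-13}$ eV.

\paragraph{Atomic and solar input.}
The minimum in Eq.~(\ref{closed}) does not depend on $b$. It is therefore independent of the slope of the solar spectrum. At fixed $\sigma_\gamma(\omega_0)$ it is also independent of the position of the resonance, since moving a Gaussian only changes the linear term in its exponent. Even if the resonance were half as wide as in Eq.~(\ref{gauss}), we would have $\Delta=14.4$ eV and a limit of $6.5\times10^{-13}$ eV.

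A 25\% error in the solar flux, or in the value of $\sigma_0$ used by the collaboration, moves the limit by about 6\%. To weaken it to the red dwarf bound, the predicted rate would have to be too high by a factor of 7.7.

\paragraph{Statistics.}
One-sidedness is exact for a counting test. It is only approximate for the profile likelihood of Ref.~\cite{XnT}, because extra events far from the line can raise the fitted background. We expect this effect to be small. Above 155 eV the cross section has fallen below 2 Mb and the flux factor in Eq.~(\ref{rate}) keeps decreasing, so only a few per cent of the absorptions occur there. In contrast, the margins in Eqs.~(\ref{fluxbound})--(\ref{dom}) leave a surplus of tens of per cent in the bins of the line itself.

As a check we can use a pure counting test, which needs neither this assumption nor $\kappa_0$. In its three runs XENONnT observed $583+864+1107=2554$ events and expected $600\pm80$, $800\pm80$ and $1260\pm100$~\cite{XnT}. Adding these errors and the Poisson error in quadrature gives a background of $2660\pm160$. The Gaussian ${\rm CL}_s$ method~\cite{Read} then allows 206 signal events at 90\% C.L.

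With $1.45\times10^{35}$ atom-seconds per tonne-year, Eq.~(\ref{spec}) predicts at least $1.9\times10^4\,\eta^4$ absorptions. For a representative $p=0.45$, the $P_N^\odot$ of Table~\ref{tab:resp} give four or more extracted electrons in 36\% of them, which is approximately the analysis threshold. Taking the reported average selection efficiency of 10\% to be flat, we expect $690\,\eta^4$ events and find $\kappa m_V\lesssim7.4\times10^{-13}$ eV. This estimate depends on the flat efficiency and discards all spectral information, but it is still below the red dwarf bound.

\section{The Higgsed case}\label{sec:higgs}

If $m_V$ comes from a Higgs field with gauge coupling $e'$, the rate (\ref{GL}) is unchanged at leading order. Equation~(\ref{main}) then continues to apply, provided that the dark photons stream freely and have the same mass in the Sun as on the Earth.

A light dark Higgs also opens the Higgsstrahlung channel, in which the dark sector acts as a scalar of charge $\kappa e'$~\cite{APP2}. The tip of the red giant branch limits the charge of a light Dirac fermion to about $6\times10^{-15}e$~\cite{TRGB}. Plasmons decay into scalars at a quarter of the fermionic rate, so this translates into $\kappa e'\lesssim4\times10^{-15}$. We do not improve on that bound. Equation~(\ref{main}) is the more restrictive of the two when $e'\lesssim7\times10^{-3}\,(m_V/{\rm eV})$, or when the dark Higgs is too heavy to be made in stars.

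\end{document}
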